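# The Dunkl oscillator in the plane: a short derivation of the overlap coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Genest, Ismail, Vinet and Zhedanov that expresses the overlap coefficients between the Cartesian and polar bases of the planar Dunkl oscillator in terms of dual −1 Hahn polynomials. The proof rests on one operator $T$. On monomials, $T$ reproduces the recurrence relation of these polynomials, while $T^2$ is diagonal in the polar basis. Every nonzero overlap coefficient is found to be an explicit multiple of a single dual −1 Hahn polynomial, and one formula covers all parity sectors. The grid and the weights of the polynomials are obtained as consequences. The symmetry algebra and the Clebsch–Gordan coefficients of $sl_{-1}(2)$ are also recovered.

## 1. Introduction

The purpose of this paper is to simplify the derivation of the interbasis expansion for the Dunkl oscillator in the plane.

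A quantum system in two dimensions is *superintegrable* when it has three algebraically independent symmetries, the Hamiltonian included. Such a system often separates in two coordinate systems, and one then asks for the matrix relating the two bases of an energy level. Genest, Ismail, Vinet and Zhedanov [1] showed that the Dunkl oscillator is superintegrable and separates in Cartesian and polar coordinates. Their main result is that the overlap coefficients are linear combinations of the dual −1 Hahn polynomials of [2]. These polynomials also give the Clebsch–Gordan coefficients of $sl_{-1}(2)$ [3].

Two routes to this result are available. In [1], a first-order differential system is solved for the eigenfunctions of the Dunkl angular momentum. A Casimir operator is diagonalized on these eigenfunctions, a recurrence relation is derived, and the normalization is taken from the orthogonality relation of [2]. Each step is performed twice, for even and for odd levels. A related model is treated similarly in [4].

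The second route fixes both parities, which reduces the problem to the singular oscillator. Comparison of leading terms and a hypergeometric calculation then produce Hahn polynomials [5, 6, 7]. To reach the dual −1 Hahn polynomials one must still match the outcome with the four ${}_3F_2$ representations of [2]. These come from a quadratic decomposition of Chihara's type [8]; see also [9, 10]. In [11], the wavefunctions are used to obtain generating functions, with the identification of the coefficients taken as known.

The argument given here is shorter. If $v$ is a polar state, then $T^2v=t^2v$, so that $(T+t)v$ is an eigenvector of $T$. Its Cartesian components are therefore dual −1 Hahn polynomials. By parity, every second component is a fixed multiple of the corresponding component of $v$. The normalization is read from one monomial. No angular differential equation is solved and no hypergeometric series appears. The only property of the dual −1 Hahn polynomials that is used is the recurrence relation defining them.

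The ingredients have known sources. Up to a shift and a sign, $T$ is the Casimir operator whose tridiagonal action is exploited in [1, 3]. The formula for $T^2$ is a case of the relation between the Scasimir and Casimir elements of $\mathfrak{osp}(1|2)$ [12], and a version of it for the angular momentum is in [1]. Comparing leading terms is the device of [5, 6], and viewing an energy level as a space of orthogonal polynomials is standard [13]. The one-term form of the answer is implicit in the second route. Our contribution is the proof, in which every ingredient is derived from the classical formulas of Appendix A.

The paper is arranged as follows. Section 2 presents the two bases and the operator $T$. Section 3 records the symmetry algebra; it is included for completeness and is not used in the main proof. Section 4 establishes the main result, formulas (20)–(23). Section 5 relates these formulas to the Clebsch–Gordan problem.

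## 2. The model and exact solutions

Let $\mu_x,\mu_y>-1/2$ and $\mu=\mu_x+\mu_y$. Let $R_x,R_y$ be the reflections $x\mapsto-x$ and $y\mapsto-y$. The Hamiltonian is

$$
\mathcal H=-\tfrac12\Delta+\tfrac12\rho^2,\qquad \Delta=D_x^2+D_y^2,\qquad \rho^2=x^2+y^2,\tag{1}
$$

where

$$
D_x=\partial_x+\frac{\mu_x}{x}(1-R_x),\qquad D_xx^m=[m]_x\,x^{m-1},\qquad [m]_x=m+\mu_x\big(1-(-1)^m\big).\tag{2}
$$

Here and below, each definition in $x$ has a counterpart in $y$.

The wavefunctions have the form $e^{-\rho^2/2}F$ with $F$ a polynomial, and we represent each state by $F$. The scalar product then has the weight $e^{-\rho^2}|x|^{2\mu_x}|y|^{2\mu_y}$. Removing the Gaussian replaces $D_x$ by $D_x-x$. By (2), $D_xx+xD_x=2x\partial_x+2\mu_x+1$, so the Hamiltonian acts on $F$ as

$$
\mathcal H=\mathcal H_x+\mathcal H_y=-\tfrac12\Delta+E+\mu+1,\qquad \mathcal H_x=-\tfrac12D_x^2+x\partial_x+\mu_x+\tfrac12,\tag{3}
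$$

with $E=x\partial_x+y\partial_y$. The homogeneous part of highest degree of $F$ will be called its *leading form*.

### 2.1. Solutions in Cartesian coordinates

For $p\in\{0,1\}$ and $\alpha=\mu_x+p-\frac12$, the generalized Hermite polynomials are

$$
H^x_{2r+p}(x)=(-1)^r\sqrt{\frac{r!}{\Gamma(r+\alpha+1)}}\;x^pL_r^{(\alpha)}(x^2).\tag{4}
$$

They are orthonormal by (A.1). With $z=x^2$, one checks on powers of $z$ that

$$
\mathcal H_x\,[x^pf(z)]=x^p\Big(-2\big[zf''+(\alpha+1-z)f'\big]+\big(p+\mu_x+\tfrac12\big)f\Big).
$$

The Laguerre equation thus gives $\mathcal H_xH^x_m=(m+\mu_x+\frac12)H^x_m$. The leading term of $H^x_m$ is $x^m/\sqrt{h^x_m}$, where

$$
h^x_{2r+p}=r!\,\Gamma(r+\alpha+1),\qquad h^x_m/h^x_{m-1}=\tfrac12[m]_x.\tag{5}
$$

The Cartesian states of level $N$ are $|m,N-m\rangle=H^x_m(x)H^y_{N-m}(y)$ for $0\le m\le N$. Their span $V_N$ is the eigenspace of $\mathcal H$ with energy $N+\mu+1$. It is also the space of polynomials of degree at most $N$ that are orthogonal to all polynomials of lower degree. The leading forms of the Cartesian states are multiples of distinct monomials, so *an element of $V_N$ is determined by its leading form*.

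### 2.2. Solutions in polar coordinates

Take integers $j,k\ge0$ and $p,q\in\{0,1\}$, and put

$$
\begin{gathered}
s_x=(-1)^p,\qquad s_y=(-1)^q,\qquad d=2n=2j+p+q,\qquad N=2k+d,\\
\alpha=\mu_x+p-\tfrac12,\qquad \beta=\mu_y+q-\tfrac12 .
\end{gathered}\tag{6}
$$

Introduce the homogeneous polynomial of degree $d$

$$
Y=\nu\,x^py^q\rho^{2j}P_j^{(\alpha,\beta)}\!\Big(1-\frac{2x^2}{\rho^2}\Big),\qquad
\nu=\sqrt{\frac{j!\,\Gamma(d+\mu+1)}{2\,(j+\alpha+\beta+1)_j\,\Gamma(j+\alpha+1)\Gamma(j+\beta+1)}}.\tag{7}
$$

The polar states, with the labels and phases of [1], are

$$
|k,n;s_x,s_y\rangle=\sqrt{\frac{2\,k!}{\Gamma(k+d+\mu+1)}}\;L_k^{(d+\mu)}(\rho^2)\,Y.\tag{8}
$$

They are separated in the coordinates $x=\rho\cos\phi$, $y=\rho\sin\phi$, and they have parities $s_x,s_y$.

These states are orthonormal. Different parities are orthogonal by symmetry. For equal parities, the substitution $u=\cos^2\phi$ turns the angular integral into twice the integral in (A.2), and the radial integral is then given by (A.1).

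At level $N$, every $d\equiv N \pmod 2$ with $1\le d\le N$ carries two states, one for each value of $p$. When $N$ is even there is one more state, with $d=p=0$. Hence there are $N+1$ polar states of degree $N$. By counting dimensions, those of degree less than $N$ span all polynomials of degree less than $N$. *The polar states of level $N$ therefore form a second orthonormal basis of $V_N$.* In particular, they solve the Schrödinger equation.

Taking $k=0$ shows that $\mathcal HY=(d+\mu+1)Y$. Since $EY=dY$, equation (3) yields

$$
\Delta Y=0.\tag{9}
$$

### 2.3. Separation of variables and the operator $T$

Define

$$
T=\Lambda R_y-\sigma,\qquad \Lambda=yD_x-xD_y,\qquad \sigma=\mu_xR_x+\mu_yR_y.\tag{10}
$$

The operator $T$ preserves homogeneous degree. It also commutes with multiplication by any radial function $g$, because $D_x(gF)=gD_xF+(\partial_xg)F$ and $y\partial_xg=x\partial_yg$.

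We compute its square. Since $\Lambda$ anticommutes with both reflections, $T^2=\sigma^2-\Lambda^2$. Expanding $\Lambda^2$ gives

$$
\rho^2\Delta-\Lambda^2=x^2D_x^2+y^2D_y^2+(xD_x)(D_yy)+(D_xx)(yD_y).
$$

This operator multiplies the monomial $x^my^{m'}$, of degree $N=m+m'$, by

$$
[m]_x\big([m-1]_x+[m'+1]_y\big)+[m']_y\big([m'-1]_y+[m+1]_x\big).
$$

Write $\sigma$ also for its eigenvalue on this monomial. Both parentheses equal $N+\mu+\sigma$, while $[m]_x+[m']_y=N+\mu-\sigma$. The multiplier is thus $(N+\mu)^2-\sigma^2$, and we obtain

$$
T^2=(E+\mu)^2-\rho^2\Delta.\tag{11}
$$

This identity has two consequences. First, $T$ commutes with $\rho^2\Delta$, hence with $\Delta$ and $\mathcal H$, so it preserves each $V_N$. Second, (9) gives $T^2Y=(d+\mu)^2Y$, and multiplication by the radial factor gives

$$
T^2\,|k,n;s_x,s_y\rangle=(d+\mu)^2\,|k,n;s_x,s_y\rangle.\tag{12}
$$

The operator that separates the variables in [1] is $\mathcal B_\phi=\frac12(T^2-\mu^2)$, as (11) shows. Thus (12) is the angular equation, with eigenvalue $2n(n+\mu)$ for $\mathcal B_\phi$.

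## 3. Superintegrability

We recall the Schwinger construction of [1]. On polynomial factors, the parabosonic operators are $A_x=D_x/\sqrt2$ and $A_x^\dagger=(2x-D_x)/\sqrt2$. They anticommute with $R_x$. From (3) and $[D_x,x]=1+2\mu_xR_x$ one gets

$$
A_x^\dagger A_x=\mathcal H_x-\theta_x,\qquad A_xA_x^\dagger=\mathcal H_x+\theta_x,\qquad \theta_x=\tfrac12+\mu_xR_x.\tag{13}
$$

Evaluating $A_xA_x^\dagger A_x$ and $A_x^\dagger A_xA_x^\dagger$ in two ways gives $[\mathcal H_x,A_x]=-A_x$ and $[\mathcal H_x,A_x^\dagger]=A_x^\dagger$. Hence $\mathcal H$ commutes with

$$
J_+=J_1+iJ_2=A_x^\dagger A_y,\qquad J_-=J_1-iJ_2=A_xA_y^\dagger,\qquad J_3=\tfrac12(\mathcal H_x-\mathcal H_y).
$$

The reflections anticommute with $J_\pm$ and commute with $J_3$. Note also that $J_--J_+=\Lambda$.

By (13), $J_\pm J_\mp=(\mathcal H_x\mp\theta_x)(\mathcal H_y\pm\theta_y)$. The difference and the sum of these two identities give the last two of the relations

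$$
\begin{gathered}
[J_3,J_\pm]=\pm J_\pm,\qquad [J_1,J_2]=i\Big(J_3(1+\sigma)-\tfrac12\mathcal H(\mu_xR_x-\mu_yR_y)\Big),\\
J_1^2+J_2^2+J_3^2+\theta_x\theta_y=\tfrac14\mathcal H^2 .
\end{gathered}\tag{14}
$$

This is the Schwinger–Dunkl algebra, together with the value of its Casimir operator.

Finally, give degree one to $x,y,\partial_x,\partial_y$ and degree zero to the reflections. The parts of highest degree of $\mathcal H,J_2,J_3$ are then three independent integrals of the ordinary oscillator. These symmetries are therefore algebraically independent.

## 4. Overlap coefficients

States of different levels are orthogonal, so we fix $N$. We set

$$
\gamma=\mu_x+(-1)^N\mu_y,\qquad a_m=(-1)^{N-m}\sqrt{[m]_x[N-m+1]_y}.
$$

Then $a_0=a_{N+1}=0$, and $a_1,\dots,a_N$ are real and nonzero.

### 4.1. The recurrence relation

With $m'=N-m$, equations (2) and (10) give

$$
T\,x^my^{m'}=(-1)^{m'}\Big([m]_x\,x^{m-1}y^{m'+1}-[m']_y\,x^{m+1}y^{m'-1}\Big)-(-1)^m\gamma\,x^my^{m'}.
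$$

Divide by $\sqrt{h^x_mh^y_{m'}}$ and use (5). Since $T$ preserves $V_N$, and elements of $V_N$ are determined by their leading forms, we find

$$
T|m,m'\rangle=a_{m+1}|m+1,m'-1\rangle-(-1)^m\gamma\,|m,m'\rangle+a_m|m-1,m'+1\rangle.\tag{15}
$$

Thus $T$ is a real symmetric tridiagonal matrix in the Cartesian basis.

Let $Q_m$ be the monic dual −1 Hahn polynomials (A.3), and put

$$
\mathcal P_m(t)=\frac{Q_m(2t-1)}{2^m\,a_1\cdots a_m},\qquad 0\le m\le N.\tag{16}
$$

In this notation, (A.3) reads

$$
t\mathcal P_m=a_{m+1}\mathcal P_{m+1}-(-1)^m\gamma\,\mathcal P_m+a_m\mathcal P_{m-1},\qquad 0\le m<N,
$$

with $\mathcal P_0=1$ and $\mathcal P_1=(t+\gamma)/a_1$. By (15), the Cartesian components $w_m$ of an eigenvector $w\in V_N$ of $T$ satisfy the same relation. Hence

$$
Tw=tw\quad\Longrightarrow\quad w_m=w_0\,\mathcal P_m(t)\qquad(0\le m\le N).\tag{17}
$$

### 4.2. Overlap coefficients for the polar basis

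Let $v=|k,n;s_x,s_y\rangle$ be a state of level $N$, and write $v=\sum_mC_m|m,N-m\rangle$. By parity in $x$, one has $C_m=0$ unless $m\equiv p\pmod 2$.

We first find $C_p$. The leading form of $v$ is

$$
(-1)^k\sqrt{\frac{2}{k!\,\Gamma(k+d+\mu+1)}}\;\rho^{2k}Y.
$$

By (7), the coefficient of $x^py^{N-p}$ in $\rho^{2k}Y$ is $\nu P_j^{(\alpha,\beta)}(1)=\nu(\alpha+1)_j/j!$. In the Cartesian expansion of $v$, this monomial has the coefficient $C_p/\sqrt{h^x_ph^y_{N-p}}$, where

$$
h^x_p=\Gamma(\alpha+1),\qquad h^y_{N-p}=(k+j)!\,\Gamma(k+j+\beta+1).
$$

Equating the two coefficients and inserting $\nu$, we obtain

$$
C_p=(-1)^k\sqrt W,\qquad W=\binom{k+j}{j}\frac{(\alpha+1)_j\,(j+\beta+1)_k}{(j+\alpha+\beta+1)_j\,(d+\mu+1)_k}>0.\tag{18}
$$

We now find the other coefficients. If $d=0$, then $v$ is radial and $Tv=-\mu v$. So (17) gives $C_m=C_0\mathcal P_m(-\mu)$.

If $d\ge1$, let $t$ be either of the numbers $\pm(d+\mu)$. Then $|t|>|\gamma|$. Indeed, the two numbers $d+\mu\pm\gamma$ are $d+2\mu_x$ and $d+2\mu_y$ for odd $N$. They are $d+2\mu$ and $d$ for even $N$, in which case $d\ge2$. All of these are positive.

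Put $w=(T+t)v$. By (12), $Tw=tw$. The off-diagonal entries in (15) change the parity of $m$, so only the diagonal contributes to $w_m$ when $m\equiv p$. Together with (17), this gives

$$
(t-s_x\gamma)\,C_m=w_m=w_0\,\mathcal P_m(t)\qquad(m\equiv p \bmod 2).\tag{19}
$$

The left side is nonzero for $m=p$, and we may divide (19) by that case. This proves the main result.

> *Let $\mu_x,\mu_y>-1/2$, and use the labels (6). Let $t=-(2n+\mu)$; if $n>0$, one may equally take $t=2n+\mu$. Then, with $\mathcal P_m$ given by (16) and $W$ by (18),*
> $$
> \langle m,N-m\,|\,k,n;s_x,s_y\rangle=
> \begin{cases}
> (-1)^k\sqrt W\;\dfrac{\mathcal P_m(t)}{\mathcal P_p(t)}, & (-1)^m=s_x,\\[2mm]
> 0, & (-1)^m=-s_x .
> \end{cases}\tag{20}
> $$

The expression as a linear combination, which is the form found in [1], follows at once. For $d\ge1$, the vector $v$ is the sum of the two vectors $(T+t)v/2t$ with $t=\pm(d+\mu)$. By (17) and (19), for every $m$,

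$$
\langle m,N-m\,|\,k,n;s_x,s_y\rangle=(-1)^k\sqrt W\sum_{t=\pm(2n+\mu)}\frac{t-s_x\gamma}{2t}\,\frac{\mathcal P_m(t)}{\mathcal P_p(t)}.\tag{21}
$$

### 4.3. Overlap coefficients for the eigenbasis of $T$

Let $v$ now be the polar state with label $d$ and $p=0$, and denote its constant (18) by $W_d$. For $d\ge1$, equations (12) and (15) show that $w=(T+t)v$ satisfies

$$
w_0=(t-\gamma)C_0,\qquad \|w\|^2=2t^2+2t\langle v|T|v\rangle=2t(t-\gamma)>0.
$$

Both numbers $t=\pm(d+\mu)$ are therefore eigenvalues of $T$. For even $N$ there is also the eigenvalue $-\mu$, from $d=0$. Since $\mu>-1$, these $N+1$ numbers are distinct, and they make up the spectrum of $T$ on $V_N$. They can be listed as

$$
t_\ell=\tfrac12+(-1)^{N+\ell+1}\big(\ell+\mu+\tfrac12\big),\qquad \ell=0,\dots,N,
$$

where $d$ is whichever of $\ell,\ell+1$ has the parity of $N$.

Let $|t_\ell\rangle$ be the unit eigenvector with positive first component. The square of that component is $w_0^2/\|w\|^2$ if $d\ge1$, and $W_0$ if $d=0$. Hence (17) gives

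$$
\langle m,N-m\,|\,t_\ell\rangle=\sqrt{\omega_\ell}\;\mathcal P_m(t_\ell),\qquad
\omega_\ell=\begin{cases}\dfrac{t_\ell-\gamma}{2t_\ell}\,W_d,& d\ge1,\\[2mm] W_0,& d=0.\end{cases}\tag{22}
$$

Since $T$ is symmetric with simple spectrum, the matrix (22) is orthogonal, so that

$$
\sum_{\ell=0}^N\omega_\ell\,\mathcal P_m(t_\ell)\,\mathcal P_r(t_\ell)=\delta_{mr}.\tag{23}
$$

This is the orthogonality relation of the dual −1 Hahn polynomials, on the grid $2t_\ell-1=(-1)^{N+\ell+1}(2\ell+2\mu+1)$. The equations (23) with $r=0$ determine the weights uniquely. Thus the $\omega_\ell$ are the normalized weights used in [1, 2], listed in reverse order when $N$ is even.

## 5. The operator $T$ and the Clebsch–Gordan problem

The operators $A_x,A_x^\dagger,\mathcal H_x,R_x$ and their counterparts in $y$ realize two copies of $sl_{-1}(2)$. The coproduct combines them into

$$
\widetilde A_-=A_xR_y+A_y,\qquad \widetilde A_+=A_x^\dagger R_y+A_y^\dagger,\qquad \widetilde A_0=\mathcal H,\qquad \widetilde R=R_xR_y.
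$$

By (13) and $J_--J_+=\Lambda$, one has $\widetilde A_+\widetilde A_-=\mathcal H-1+T$. The total Casimir operator is therefore

$$
\mathcal Q=\big(\widetilde A_+\widetilde A_--\widetilde A_0+\tfrac12\big)\widetilde R=\big(T-\tfrac12\big)R_xR_y .
$$

Its eigenvalue on $|t_\ell\rangle$ is $q_\ell=(-1)^{\ell+1}(\ell+\mu+\frac12)$. The vectors $|t_\ell\rangle$ thus form the coupled basis, denoted $|q_\ell\rangle$ in [1], and (22) gives the Clebsch–Gordan coefficients. To compare (22) with the final formulas printed in [1], one must restore there the factor $2^{-m}$ and the sign of $a_1\cdots a_m$.

The intermediate bases of [1] can also be recovered. Fix $d\ge1$, let $v_\pm$ be the two polar states with $s_x=\pm1$, and put $\kappa=\sqrt{(d+\mu)^2-\gamma^2}$. The vector $(T+\gamma)v_+$ is odd in $x$ and has the same $T^2$-eigenvalue as $v_+$, so it is a multiple of $v_-$. Its norm is $\kappa$, and its component with $m=1$ is $a_1(-1)^k\sqrt{W_d}$. Comparing signs with (18), we get $(T+\gamma)v_+=(-1)^{N-1}\kappa\,v_-$. Normalizing $(T+t)v_+$ then gives

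$$
(-1)^k\,|t\rangle=\sqrt{\frac{t-\gamma}{2t}}\;v_+-(-1)^N\operatorname{sgn}(t)\sqrt{\frac{t+\gamma}{2t}}\;v_-,\qquad t=\pm(d+\mu).\tag{24}
$$

Moreover, $T+\gamma$ acts on $v_+$ as $(-1)^N\Lambda$, and $\Lambda^2=-\kappa^2$ on $v_\pm$. Hence $\Lambda v_\pm=\mp\kappa\,v_\mp$. The Dunkl angular momentum $-i\Lambda$ thus has the eigenvectors $v_+\pm iv_-$, with eigenvalues $\pm\kappa$. For even $N$, their angular parts are the Jacobi–Dunkl polynomials from which the calculation of [1] starts.

## 6. Conclusion

The overlap coefficients of the planar Dunkl oscillator have been obtained, with their signs and normalization, for all levels and all $\mu_x,\mu_y>-1/2$. Three computations on monomials were needed: the square (11) of $T$, its matrix (15), and the coefficient (18). The passage from these to the dual −1 Hahn polynomials is the single line (19).

In higher dimensions, the Scasimir element again squares to the angular part of the Dunkl Laplacian, up to a constant. It would be interesting to see whether the same parity argument shortens the corresponding interbasis expansions.

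## Appendix A

### A.1. Laguerre polynomials

For $\alpha>-1$, the polynomial $f=L_r^{(\alpha)}(z)$ has leading coefficient $(-1)^r/r!$ and satisfies $zf''+(\alpha+1-z)f'+rf=0$. Its orthogonality relation is [14]

$$
\int_0^\infty e^{-z}z^\alpha L_r^{(\alpha)}(z)L_{r'}^{(\alpha)}(z)\,dz=\frac{\Gamma(r+\alpha+1)}{r!}\,\delta_{rr'}.\tag{A.1}
$$

### A.2. Jacobi polynomials

Write $(a)_j=a(a+1)\cdots(a+j-1)$. For $\alpha,\beta>-1$, the polynomial $P_j=P_j^{(\alpha,\beta)}$ has degree $j$, takes the value $P_j(1)=(\alpha+1)_j/j!$, and satisfies [14]

$$
\int_0^1u^\alpha(1-u)^\beta P_j(1-2u)P_{j'}(1-2u)\,du=\frac{(j+\alpha+\beta+1)_j\,\Gamma(j+\alpha+1)\Gamma(j+\beta+1)}{j!\,\Gamma(2j+\alpha+\beta+2)}\,\delta_{jj'}.\tag{A.2}
$$

With the labels (6), one has $2j+\alpha+\beta+2=d+\mu+1$.

### A.3. Dual −1 Hahn polynomials

The monic dual −1 Hahn polynomials [2] are defined by $Q_{-1}=0$, $Q_0=1$ and

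$$
zQ_m=Q_{m+1}+\Big(2(-1)^{m+1}\big(\mu_x+(-1)^N\mu_y\big)-1\Big)Q_m+4[m]_x[N-m+1]_y\,Q_{m-1}.\tag{A.3}
$$

The two parameters used in [1, 2] are $(2\mu_y+N+1,\;2\mu_x+N+1)$ for even $N$, and $(2\mu_x,\;2\mu_y)$ for odd $N$.
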